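# The moduli space of 4×3×3 tensors: its equation and its rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ring of invariants of complex 4×3×3 tensors. It has six generators, of degrees 12, 24, 24, 36, 48, 108, and one explicit relation. Thus the GIT moduli space of determinantal cubic surfaces is a hypersurface of degree 18 in $\mathbb P(1,2,2,3,4,9)$. We prove that this fourfold is rational. Equivalently, the moduli space of six unordered points in the plane is rational. We also give equations for the strictly semistable locus and resolve the map to the moduli space of cubic surfaces.

## 1. Introduction

Put
$$T=\mathbb C^4\otimes\mathbb C^3\otimes\mathbb C^3,\qquad G=\mathrm{SL}_4\times \mathrm{SL}_3\times \mathrm{SL}_3,\qquad A=\mathbb C[T]^G,\qquad M=\operatorname{Proj}A .$$
The centre of $G$ forces the degree of a homogeneous invariant to be divisible by 12. We write $A_n$ for the invariants of degree $12n$ and say that they have *weight* $n$.

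Viewed as a $3\times3$ matrix of linear forms in four variables, a tensor $\varphi$ has a determinant, which generally defines a cubic surface. Viewed as a $4\times 3$ matrix of linear forms on $V=\mathbb C^3$, its maximal minors define a subscheme $X_\varphi\subset\mathbb P^2$, which generally consists of six points.

### Previous results

* Sherratt [Sh, Theorem A and §4.4] classified the stable and semistable tensors. The strictly semistable locus of $M$ is the disjoint union of a point and a curve with normalisation $\mathbb P^1$. A general point of this curve is represented by a tensor for which $X_\varphi$ consists of two points of length three. The invariants of the cubic $\det\varphi$ have exactly one common zero on $M$, the point where the determinant map is undefined. The ring $A$ is described there only up to a finite extension.
* Baldoni, Vergne and Walter [BVW, §1.1] obtained the Hilbert series by computer:
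$$\sum_n \dim A_n\,t^n=\frac{1+t^9}{(1-t)(1-t^2)^2(1-t^3)(1-t^4)}.$$
* The variety $M$ is birational to the moduli space of six unordered points in $\mathbb P^2$. Its quotient by Gale duality, the moduli space of double-sixes, is rational by work of Coble and Dolgachev; see [BV, §5]. Takagi and Zucconi [TZ, §4.4] record that the rationality of the space of six unordered points itself is not known. I know of no later solution.

### New results

Give variables $\delta,\varepsilon,\alpha,\beta,\gamma$ the weights $1,2,2,3,4$, and let $R=\mathbb C[\delta,\varepsilon,\alpha,\beta,\gamma]$. Put
$$g=s^3+\alpha s+\beta,\qquad q=s^2+\delta s+\varepsilon,\qquad \Phi=\gamma^{-3}\operatorname{disc}_s(g^2+\gamma q).$$

**Theorem 1.** *The expression $\Phi$ is an irreducible polynomial in $R$ of weight 18, and there is an isomorphism of graded rings*
$$A\cong R[y]/(y^2-\Phi),\qquad \operatorname{wt}y=9 .$$
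*In particular, $M$ is the hypersurface $y^2=\Phi$ in $\mathbb P(1,2,2,3,4,9)$. Exchanging the two three-dimensional factors of $T$ acts on $M$ by $y\mapsto -y$, with quotient $\mathbb P(1,2,2,3,4)$.*

**Theorem 2.** *The variety $M$ is rational. Equivalently, the moduli space of six unordered points in $\mathbb P^2$ is rational.*

The next theorem sharpens the assertions of [Sh, Theorem A]. We use the coordinates $(\delta:\varepsilon:\alpha:\beta:\gamma:y)$.

**Theorem 3.**

1. *A tensor is unstable if and only if $\delta,\varepsilon,\alpha,\beta,\gamma$ all vanish on it.*
2. *The strictly semistable locus of $M$, with its reduced structure, consists of the point $(-2:1:-3:2:0:0)$ and the smooth curve*
$$\Gamma=\{\alpha=\beta=\gamma=y=0\}\cong\mathbb P^1.$$
3. *The determinant map is undefined exactly at $o=(1:0:0:0:0:0)$, and it factors through $\mathbb P(1,2,2,3,4)$. The induced map becomes a morphism after one weighted blow-up of the image of $o$, with weights $(1,2,3,5)$ in $(\varepsilon,\alpha,\beta,\gamma)$. The exceptional divisor maps isomorphically onto the divisor of singular cubic surfaces.*

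Here are two further consequences. By the duality $\mathrm{Gr}(4,9)\cong\mathrm{Gr}(5,9)$, Theorem 1 also presents the invariants of $5\times3\times3$ tensors, with generators of degrees $15,30,30,45,60,135$. Bauer and Verra [BV] show that the moduli space $\mathcal R_{4,3}$ of genus four curves with a nonzero 3-torsion class is birational to the product of $\mathbb P^5$ with the space of six unordered points. So Theorem 2 implies that $\mathcal R_{4,3}$ is rational.

The proofs of Theorems 1 and 2 use neither [Sh] nor the Hilbert series, and all calculations can be checked by hand. The proof of Theorem 3 uses the results of [Sh] stated above.

## 2. From tensors to six points

Let $C_n$ be the space of $\mathrm{SL}(V)$-invariant polynomials in $p_1,\dots,p_6\in V$ that have degree $n$ in each $p_i$. Put $C=\bigoplus C_n$ and $(ijk)=\det(p_i,p_j,p_k)$. The space $C_1$ is spanned by the products $(ijk)(lmn)$ of complementary brackets.

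Let $\Upsilon\in C_2$ be the $6\times6$ determinant whose rows are the quadratic monomials in the $p_i$. It is alternating under $S_6$, and it vanishes exactly when the six points lie on a conic.

For a rational function $f$ that is homogeneous in each $p_i$, let $v(f)$ be its order in $t$ after the substitution
$$p_2=p_1+tz, \tag{1}$$
where $z$ is a generic vector. This is the order of $f$ along the exceptional divisor of the blow-up of the diagonal $[p_1]=[p_2]$.

The relation between matrices and the Hilbert scheme used below is standard; compare [ABCH] and [Sh, §3].

**Proposition 4.** *There are isomorphisms, compatible with multiplication,*
$$A_n\cong\{f\in C^{S_6}[\Upsilon^{-2}] : f \text{ has degree } n \text{ and } v(f)\ge0\}.$$

*Proof.* Let $T^\circ\subset T$ be the nonempty open set where $X_\varphi$ is finite. We first show that its complement has codimension at least two.

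For a line $L$, let $D_L$ be the set of $\varphi$ for which $X_\varphi$ meets $L$. This is a proper irreducible closed subset of $T$, because the $4\times3$ matrices of rank at most two form an irreducible variety of codimension two. There are lines with $D_L\ne D_{L'}$: take one that meets and one that misses a fixed finite $X_\varphi$. Since $T\setminus T^\circ\subset D_L\cap D_{L'}$, the claim follows. Hence regular functions on $T^\circ$ extend to $T$.

Let $H\subset\operatorname{Hilb}^6(\mathbb P^2)$ be the smooth open subvariety of schemes lying on no conic. For $Z\in H$, the restriction $H^0(\mathcal O(2))\to H^0(\mathcal O_Z(2))$ is bijective. So the ideal of $Z$ is 3-regular, and its minimal resolution has the form
$$0\to \mathcal O(-4)^3\to\mathcal O(-3)^4\to I_Z\to0 .$$
Conversely, by the Hilbert–Burch theorem, every $\varphi\in T^\circ$ and its signed maximal minors give such a resolution, with $X_\varphi\in H$.

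For $k\geq2$, let $\mathcal I_k$ be the vector bundle on $H$ with fibres $H^0(I_Z(k))$. Put
$$\mathcal U=\mathcal I_3,\qquad \mathcal W=\ker(V^*\otimes\mathcal I_3\twoheadrightarrow\mathcal I_4),\qquad \mathcal L=(\det\mathcal U)^3\otimes(\det\mathcal W)^{-4}.$$
The bundles $\mathcal U$ and $\mathcal W$ have ranks 4 and 3. Bases of $\mathcal U_Z$ and $\mathcal W_Z$ determine a matrix $\varphi\in T^\circ$. They also determine the scalar by which the basis of $\mathcal U_Z$ differs from the signed minors of $\varphi$. This identifies the bundle of pairs of bases with $T^\circ\times\mathbb C^*$.

Scaling both bases by the same number acts only on the factor $\mathbb C^*$, and acts trivially on $\mathcal L$. Therefore sections of $\mathcal L^n$ are exactly the $\mathrm{SL}_4\times\mathrm{SL}_3$-invariant functions of degree $12n$ on $T^\circ$. Thus
$$A_n=H^0(H,\mathcal L^n)^{\mathrm{SL}(V)}.$$

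Let $\mathcal H$ be the line bundle obtained by descending $\mathcal O(1,\dots,1)$ to $\operatorname{Sym}^6\mathbb P^2$ and pulling back to $H$. The tautological bundles satisfy $\det\mathcal O(k)^{[6]}\cong\mathcal H^k\otimes\det\mathcal O^{[6]}$ [EGL, §5]. We have $\det\mathcal I_k\cong(\det\mathcal O(k)^{[6]})^{-1}$ and $\mathcal I_2=0$, so $\det \mathcal I_k\cong\mathcal H^{2-k}$. It follows that
$$\det\mathcal U\cong\det\mathcal W\cong\mathcal H^{-1},\qquad \mathcal L\cong\mathcal H .$$
These isomorphisms are equivariant, since $\mathrm{SL}(V)$ is connected and has no nontrivial characters.

Let $B$ be the irreducible divisor of nonreduced schemes. It meets $H$, for example at the scheme defined by the cube of the ideal of a point. The invariant sections of $\mathcal H^n$ on $H\setminus B$ are the elements $f$ of degree $n$ in $C^{S_6}[\Upsilon^{-2}]$. Near a general point of $B$, the Hilbert scheme is the quotient of the blow-up of a diagonal by a transposition. So $v(f)=2\operatorname{ord}_B(f)$, and $f$ extends to $H$ exactly when $v(f)\geq0$. ∎

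The proof also shows how to evaluate elements of $C^{S_6}\subset A$ at $\varphi\in T^\circ$. Up to a common weighted scaling, one evaluates them at the cycle of $X_\varphi$.

## 3. Proof of Theorem 1

We use Coble's description of $C$; see [DO] or [Do, §9.4].

**Theorem (Coble).** *The five-dimensional space $C_1$ is spanned by elements $x_1,\dots,x_6$ with $\sum x_i=0$, which $S_6$ permutes through an outer automorphism. The ring $C$ is free over the polynomial ring $\operatorname{Sym}C_1$, with basis $1,\Upsilon$. After rescaling $\Upsilon$,*
$$16\Upsilon^2=\Big(\sum x_i^2\Big)^2-4\sum x_i^4 .$$
*On $\operatorname{Proj}C$, Gale duality is given by $\Upsilon\mapsto-\Upsilon$.*

Complete the square in the sextic with roots $x_i$:
$$\prod_{i=1}^6(s-x_i)=(s^3+\alpha s+\beta)^2+\gamma(s^2+\delta s+\varepsilon)=g^2+\gamma q. \tag{2}$$
This way of writing the sextic appears in the work of Clingher, Malmendier and Shaska on six lines [CMS].

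The symmetric polynomials in the $x_i$ are freely generated by $\alpha,\beta,\gamma,\gamma\delta,\gamma\varepsilon$, of degrees $2,3,4,5,6$. Newton's identities give $\gamma=\Upsilon^2$. Put
$$y=\Upsilon^{-3}\prod_{i<j}(x_i-x_j).$$
Both $\Upsilon$ and the product are alternating, so Coble's theorem gives
$$C^{S_6}[\gamma^{-1}]=R[\gamma^{-1}]\oplus yR[\gamma^{-1}],\qquad y^2=\Phi. \tag{3}$$
It remains to compute $v$ on this ring.

Number the $x_i$ so that exchanging $p_1$ and $p_2$ acts as $(x_1x_2)(x_3x_4)(x_5x_6)$. For $i=1,2,3$, put
$$\rho_i=\tfrac12(x_{2i-1}+x_{2i}),\qquad w_i=\tfrac12(x_{2i-1}-x_{2i}).$$
Then $\sum\rho_i=0$, and the $w_i$ span the elements of $C_1$ that are alternating in $p_1,p_2$. Under (1) we have $\rho_i=\bar\rho_i+O(t)$ and $w_i=t\bar w_i$.

**Lemma 5.** *The functions $\bar\rho_1,\bar\rho_2,\bar w_1,\bar w_2,\bar w_3$ of $(p_1,z,p_3,\dots,p_6)$ are algebraically independent.*

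*Proof.* The functions $\bar\rho_1,\bar\rho_2$ span the restriction of $C_1$ to $p_2=p_1$. This restriction contains the algebraically independent functions $(134)(156)$ and $(135)(146)$, which are therefore a basis of it. They depend only on $p_1$ and on the images $u_3,\dots,u_6$ of $p_3,\dots,p_6$ in $V/\mathbb Cp_1$.

Fix $p_1$ and pairwise independent $u_k$. It suffices to show that $(\bar w_1,\bar w_2,\bar w_3)$ has three-dimensional image as $z$ and the lifts $p_k$ of the $u_k$ vary.

For $\{k,l,m,n\}=\{3,4,5,6\}$, put $\lambda_k=\pm(lmn)$, with signs chosen so that $\sum\lambda_kp_k=0$. As the lifts vary, $\lambda$ runs through the two-dimensional space of linear relations among the $u_k$. The products $(12k)\lambda_k$ are linear combinations of the $w_i$. Hence the components of the bilinear map
$$(z,\lambda)\longmapsto\big(\det(p_1,z,p_k)\,\lambda_k\big)_{k=3}^6,\qquad z\in V/\mathbb Cp_1,$$
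are linear combinations of the $\bar w_i$.

A nonzero relation $\lambda$ has at least three nonzero entries, and a nonzero $z$ is proportional to at most one $u_k$. So the bilinear map defines a morphism $\mathbb P^1\times\mathbb P^1\to\mathbb P^3$ of bidegree $(1,1)$. Such a morphism is finite. The affine image therefore has dimension three. ∎

Put $g_0=\prod(s-\rho_i)$. The sextic (2) equals $\prod\big((s-\rho_i)^2-w_i^2\big)=g_0^2+O(t^2)$. So $g=g_0+O(t^2)$ and $\gamma q=O(t^2)$. Evaluating at $\rho_i$ gives
$$\gamma q(\rho_i)=-w_i^2\,g_0'(\rho_i)^2+O(t^4). \tag{4}$$
Thus the five functions of Lemma 5 are algebraic over the limits at $t=0$ of
$$\alpha,\quad\beta,\quad\gamma/t^2,\quad\gamma\delta/t^2,\quad\gamma\varepsilon/t^2 .$$
These five limits must then be algebraically independent. Consequently $v(\gamma)=2$, and $\alpha,\beta,\delta,\varepsilon$ have finite, algebraically independent limits. In other words, $v=2\operatorname{ord}_\gamma$ on $R[\gamma^{-1}]$.

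Next,
$$\prod_{i<j}(x_i-x_j)^2=64(w_1w_2w_3)^2\operatorname{disc}(g_0)^4+O(t^8).$$
Comparing with the product of the three equations (4), we find that $\Phi\in R$ and
$$\Phi\equiv-64\operatorname{disc}(g)^2\operatorname{Res}(g,q)\pmod\gamma. \tag{5}$$

The right side of (5) is cubic in $\varepsilon$, so it is not a square in $\mathbb C(\alpha,\beta,\delta,\varepsilon)$. Therefore $v(y)=0$, and leading terms cannot cancel in $f_1+yf_2$ for $f_1,f_2\in R[\gamma^{-1}]$. That is,
$$v(f_1+yf_2)=2\min(\operatorname{ord}_\gamma f_1,\operatorname{ord}_\gamma f_2).$$
Proposition 4 and (3) now give $A=R\oplus yR$.

The discriminant of $s^6+a_2s^4+a_3s^3+\dots+a_6$ is irreducible, and $R[\gamma^{-1}]$ is a localisation of $\mathbb C[a_2,\dots,a_6]$. Since $\gamma\nmid\Phi$ by (5), the polynomial $\Phi$ is irreducible in $R$.

Finally, exchanging the three-dimensional factors of a general $\varphi$ replaces $X_\varphi$ by its Gale dual [EP, Theorem 6.1]. By Coble's theorem it acts on $M$ by $y\mapsto-y$. ∎

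## 4. Proof of Theorem 2

We change coordinates birationally so that the equation of $M$ becomes linear in one variable. The auxiliary equations below were suggested by Mestre's construction of pencils of polynomials with square Wronskian [Me], applied to the roots of (2) together with $\infty$. The proof does not depend on that construction. Letters introduced in this section are local to it.

### 4.1. Coordinates and an identity

Put $\sigma=s+\delta/2$. Define $h,e,S,b\in R$ by
$$q=\sigma^2+\tfrac43e,\qquad g=\sigma^3-6h\sigma^2-\tfrac32S\sigma+2(b-he),$$
and put
$$\ell=S+e+3h^2,\qquad c=-\tfrac13\gamma-\tfrac34S^2-eS-4eh^2+3hb. \tag{6}$$
This change of variables is triangular. So $R=\mathbb C[h,e,\ell,b,c]$, with weights $1,2,2,3,4$.

Introduce indeterminates $k,r,m$ of weights $0,1,2$, and define
$$
\begin{aligned}
N&=12(h^2+e)m-12h\ell r-(8e+3h^2)ek+4e(\ell-e),\\
L_1&=b+\ell r-h(m+2ek),\\
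L_2&=c-(\ell-6h^2)(3m-2ek)-h(27h^2-4e)r-3h(b+2he)k,\\
L_3&=cr+b(3m-2ek)+hN .
\end{aligned}
$$
The $L_i$ are affine-linear in $(k,r,m)$ and have weights $3,4,5$. With $\theta=m-r^2$ and $\omega=h+(k+1)r$, define also
$$
\begin{aligned}
Y&=r^2+3hr+(k+1)^2e-\ell-(k+3)m,\\
Q&=\theta^2+\theta\omega\big(4h+(k+2)r\big)+\omega^2(r^2-ke)-\big(\tfrac43e-4hr-kr^2\big)Y .
\end{aligned}
$$

**Lemma 6.** $\;3hQ=L_3-rL_2-(3m-2ek+3hkr)L_1$.

*Proof.* Expanding gives
$$
\begin{aligned}
Q={}&m^2+m\big(4h^2+(k-6)hr+\tfrac43(k+3)e\big)+\ell\big(\tfrac43e-4hr-kr^2\big)\\
&-\tfrac43(k+1)^2e^2+e\big(2k(k+3)hr-kh^2-\tfrac43r^2\big)+9h^2r^2 .
\end{aligned}
$$
Put $B=3(m-3hr)^2+4e(km-ek^2-r^2)+3(b+6he)kr$. Then
$$3(Q+krL_1)=N+B,\qquad rL_2+(3m-2ek)L_1=cr+b(3m-2ek)-hB .$$
Multiply the first equation by $h$ and add the second. ∎

### 4.2. The discriminant

**Lemma 7.** *At every point of a dense subset of $\{\Phi=0\}\subset\operatorname{Spec}R$, we have $h\neq0$ and the equations $L_1=L_2=L_3=Y=0$ have a common solution $(k,r,m)\in\mathbb C^3$.*

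*Proof.* Since $\Phi$ is irreducible of weight 18, a general point of $\{\Phi=0\}$ has $\gamma\operatorname{Res}(g,q)\ne0$. At such a point $g^2+\gamma q$ has a multiple root $\sigma=\xi$, and neither $g$ nor $q$ vanishes there.

Regard $g$ and $q$ as polynomials in $\sigma$, and define $\mu$ by $g(\xi)=-\frac32\mu q(\xi)$. The conditions for a multiple root become
$$\gamma=-\tfrac94\mu^2\big(\xi^2+\tfrac43e\big),\qquad g'(\xi)=-\tfrac32\mu\xi .$$
Write $\xi=x+3h$ and $\mu=p-x+h$, and put $W=e+x^2+xp$. The equation for $g'(\xi)$ gives $S=\xi(x+p-h)$. The equation for $g(\xi)$ and the definitions (6) then give
$$
\begin{aligned}
\ell&=W+h(2x+3p),\\
b&=x(x+3h)^2+(x-p)e,\\
c&=e(p^2-3xp-hx-4hp)+3(x+3h)^2(hx+hp-xp).
\end{aligned} \tag{7}
$$
So (7) parametrises a dense subset of $\{\Phi=0\}$ by $(h,e,x,p)\in\mathbb C^4$. We may restrict to the open set $hW\ne0$.

Leave $k$ arbitrary for the moment, and put
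$$r=p-(k+1)x,\qquad m=pr+hx,\qquad \Theta=kW-p^2-4hx .$$
Substituting these expressions and (7) gives
$$
\begin{aligned}
L_1&=-(x+2h)\,\Theta,\\
L_2&=\big(3xp+2e-3h(x-3p+6h)\big)\,\Theta,\\
Y&=(k+2)\,\Theta .
\end{aligned}
$$
The first two identities are linear in $k$ and the third is quadratic, so each can be checked by comparing coefficients of $k$. We also have
$$\theta=x\omega,\qquad x^2+x\big(4h+(k+2)r\big)+r^2-ke=-\Theta .$$
Hence the first three terms of $Q$ sum to $-\omega^2\Theta$.

Now take $k=(p^2+4hx)/W$. Then $\Theta=0$, so $L_1=L_2=Y=Q=0$. Lemma 6 gives $L_3=0$. ∎

### 4.3. The function field

Consider the $3\times4$ matrix over $R$ formed by the coefficients of $1,k,r,m$ in $L_1,L_2,L_3$. Its rows are dependent modulo $h$, because
$$cL_1-bL_2-\ell L_3\equiv0\pmod h .$$
So its signed maximal minors have the form $hP_0,hP_1,hP_2,hP_3$, with $P_i\in R$ of weights $8,8,9,10$.

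At $(h,e,\ell,b,c)=(1,0,0,1,1)$ the three forms are
$$1-m,\qquad 1-3k-27r+18m,\qquad r+15m .$$
Their linear parts are independent, so $P_0\ne0$.

From now on, let
$$(k,r,m)=(P_1/P_0,\;P_2/P_0,\;P_3/P_0)$$
be the unique solution of $L_1=L_2=L_3=0$ in $\operatorname{Frac}R$. By Lemma 6, $Q=0$. The definition of $Y$ and the equations $L_1=L_2=0$ can be solved successively for $\ell$, $b$ and $c$. Hence
$$\operatorname{Frac}R=\mathbb C(h,e,k,r,m,Y). \tag{8}$$

We have $Y\ne0$. Otherwise $Q=0$ would make $m$ algebraic over $\mathbb C(h,e,k,r)$, and the field (8) would have transcendence degree at most four instead of five.

Since $Y$ has total degree two in $(k,r,m)$, the element
$$\Psi=P_0^2Y=P_2^2+3hP_0P_2+e(P_0+P_1)^2-\ell P_0^2-(3P_0+P_1)P_3$$
is a nonzero polynomial of weight 18.

At a point as in Lemma 7, let $(k_0,r_0,m_0)$ be the solution given there. The vector $(1,k_0,r_0,m_0)$ lies in the kernel of the coefficient matrix. So $(P_0,P_1,P_2,P_3)$ is a multiple of it, possibly zero, and $\Psi$ vanishes at that point. Thus the irreducible polynomial $\Phi$ divides $\Psi$. Their weights agree, so
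$$\Phi=\kappa P_0^2Y\qquad\text{for some }\kappa\in\mathbb C^* . \tag{9}$$

Put $z=y/(\sqrt\kappa\,P_0)\in\operatorname{Frac}A$. It has weight one and satisfies $z^2=Y$. By (8),
$$\operatorname{Frac}A=\mathbb C(h,e,k,r,m,z).$$
The relation $Q=0$ now reads
$$\big(k\omega^2+\tfrac43z^2\big)\,e=\theta^2+\theta\omega\big(4h+(k+2)r\big)+\omega^2r^2+(4hr+kr^2)z^2 . \tag{10}$$
Neither $\theta$ nor $\omega$ involves $e$, so this equation is linear in $e$.

The coefficient of $e$ is nonzero in $\operatorname{Frac}A$. If it vanished, $z$ would be algebraic over $\mathbb C(h,k,r)$. So would $m$, since the right side of (10) is monic in $m$. This would again make the transcendence degree at most four.

Therefore $\operatorname{Frac}A=\mathbb C(h,k,r,m,z)$, and these five generators are algebraically independent. Their weights are $1,0,1,2,1$. Taking the subfield of weight zero gives
$$\mathbb C(M)=\mathbb C\Big(k,\ \frac rh,\ \frac m{h^2},\ \frac zh\Big).$$
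So $M$ is rational. Finally, $A[\gamma^{-1}]=C^{S_6}[\gamma^{-1}]$ by (3). Hence $M$ is birational to $\operatorname{Proj}C^{S_6}$, the moduli space of six unordered points. ∎

*A numerical check of (9).* At $(h,e,\ell,b,c)=(1,0,0,1,1)$ one finds $\Psi=321$ and $\Phi=-256\cdot46224$. At $(1,3,6,4,0)$, where $\gamma=0$, one finds $\Psi=3371625$, and (5) gives $\Phi=-64\cdot1620^2\cdot740$. Both points give $\kappa=-192^2$.

## 5. Proof of Theorem 3

Part 1 follows at once from Theorem 1.

### Part 2

If three of the six points coincide, every product $(ijk)(lmn)$ vanishes. Then all $x_i$ vanish, so $\alpha=\beta=\gamma=0$, and $y=0$ by (5). Thus the strictly semistable curve of [Sh] is contained in $\Gamma=\operatorname{Proj}\mathbb C[\delta,\varepsilon]\cong\mathbb P^1$, and so equals $\Gamma$.

To find the isolated point, take a basis $e_1,e_2,e_3$ of $V$ and consider
$$(p_1,\dots,p_6)=(e_1,\ e_1+te_2,\ e_2,\ e_2+te_3,\ e_3,\ e_3+te_1).$$
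The flat limit $Z_0$ at $t=0$ consists of three points of length two. It lies on no conic, so $\gamma\ne0$ for small $t\ne0$. It is fixed by the diagonal torus, so a tensor $\varphi_0$ with $X_{\varphi_0}=Z_0$ is not stable.

A product $(ijk)(lmn)$ is fixed by the Sylow 3-subgroup of $S_6$ with orbits $\{i,j,k\}$ and $\{l,m,n\}$. The outer automorphism permutes the ten Sylow 3-subgroups. Hence the ten products are proportional to sums $x_a+x_b+x_c$, one for each splitting of the $x_i$ into two triples.

In our family $(123)=(345)=(561)=0$. So there are three splittings of the $x_i$ into triples of sum zero. Each gives a factorisation $g^2+\gamma q=g_1g_2$ into monic cubics with no $s^2$ term. By the uniqueness of (2),
$$g=\tfrac12(g_1+g_2),\qquad \gamma q=-\tfrac14(g_1-g_2)^2 .$$
For small $t\neq0$, it follows that $q=(s-\rho)^2$ for some $\rho$, and that
$$\{g_1,g_2\}=\{g\pm\sqrt{-\gamma}\,(s-\rho)\}.$$

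All three splittings therefore give the same pair of cubics, whose only possible common root is $\rho$. This requires $\rho$ to be a root of $g_1g_2$ of multiplicity at least three. Hence $g(\rho)=0$ and $g'(\rho)^2=-\gamma$.

Let $t\to0$. The invariants converge to their values at $Z_0$, and $\gamma\to0$. In the limit,
$$q=(s-\rho)^2,\qquad g=(s-\rho)^2(s+2\rho),\qquad\gamma=y=0 .$$
Here $\rho\ne0$, because $(135)(246)\neq0$ at $t=0$. So $\varphi_0$ is strictly semistable and maps to $(-2:1:-3:2:0:0)$. This point is not on $\Gamma$, so it is the isolated point.

### Part 3

By Clebsch and Salmon, the GIT moduli space of cubic surfaces is $\mathbb P(1,2,3,4,5)$; see [Do, §9.4]. Its coordinates $I_1,\dots,I_5$ are invariants of degrees $8,16,\dots,40$, and we may take $I_4$ to be the discriminant.

Put $J_i=I_i\circ\det\in A_{2i}$. For $i\le4$, the weight forces $J_i\in R$. The function $J_5/J_1^5$ is unchanged by transposition, so $J_5\in R$ as well. Thus the determinant map factors through $\operatorname{Proj}R$. We write $o$ also for the image of $o$ in $\operatorname{Proj}R$.

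Let $\nu$ be the order of vanishing along the divisor $\gamma=0$ in the birational model
$$\operatorname{Proj}\mathbb C[\alpha,\beta,\gamma,\gamma\delta,\gamma\varepsilon]=\mathbb P(2,3,4,5,6).$$
In this model the divisor parametrises six points on a conic. The affine coordinates at $o$ are
$$\varepsilon/\delta^2,\qquad\alpha/\delta^2,\qquad\beta/\delta^3,\qquad\gamma/\delta^4 .$$
They equal $\gamma,\gamma^2,\gamma^3,\gamma^5$ times algebraically independent Laurent monomials in $\alpha,\beta,\gamma\delta,\gamma\varepsilon$. So $\nu$ is the valuation of the exceptional divisor $E=\mathbb P(1,2,3,5)$ of the stated blow-up.

Six general points on a conic give a general nodal cubic surface [Do, §9.2]. Therefore $E$ dominates $\{I_4=0\}$. Writing $\nu_i=\nu(J_i/\delta^{2i})$, we obtain
$$\nu_i=i\nu_1\quad(i\ne4),\qquad \nu_4>4\nu_1 .$$

If $\nu_1=0$, the map would be regular at $o$ and would contract $E$ to a point, which is false. If $\nu_1\geq2$, no $J_i$ could contain a monomial in $\delta,\varepsilon$ alone, since such a monomial of weight $2i$ has order at most $i$. All the $J_i$ would then vanish on $\Gamma$, although they have only one common zero. Hence $\nu_1=1$, and that common zero is $o$.

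Since $E$ dominates $\{I_4=0\}$, the initial forms of $J_1,J_2,J_3,J_5$ are algebraically independent. They have weights $1,2,3,5$ in the homogeneous coordinate ring of $E$, which is a polynomial ring on generators of the same weights. Comparing Hilbert series shows that they generate this ring. In particular they have no common zero on $E$. So the map is regular along $E$, and it restricts to an isomorphism $E\to\{I_4=0\}$. ∎
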